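\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A Weierstrass drift makes Brownian motion space-filling]
{A Weierstrass drift makes\\ Brownian motion space-filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be Brownian motion in $\R^d$, $d\ge 2$, and let $\gamma<1/d$.
Antunovi\'c, Peres and Vermesi (2011) showed that there is a
$\gamma$-H\"older function $f$ such that, almost surely, the range of $B-f$
has an interior point. We prove this by writing down $f$ as a cosine series
and applying the intermediate value theorem to one coordinate at a time.
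\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be standard Brownian motion in $\R^d$, where $d\ge2$. A continuous
function $f$ with values in $\R^d$ is called \emph{polar} if, for every
starting point $x$, almost surely there is no $t>0$ with $x+B_t=f(t)$. By
Fubini's theorem, this fails whenever the range of $B-f$ has positive expected
volume. Constants are polar, but sufficiently rough functions need not be.

\begin{bigtheorem}[Graversen \cite{Grav}]
In the plane, non-polar $\gamma$-H\"older functions exist for each
$\gamma\in(0,1/2)$.
\end{bigtheorem}

The roughness that is needed depends on the dimension.

\begin{bigtheorem}[Le~Gall \cite{LeGall}]\label{thm:LG}
If $d=2$, every $1/2$-H\"older function is polar. If $d\ge3$, a function $f$
is polar provided that $|f(t)-f(s)|=o(|t-s|^{1/d})$ as $|t-s|\to0$, uniformly
on bounded intervals.
\end{bigtheorem}

Le~Gall asked whether non-polar functions exist for all H\"older exponents
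below $1/d$. The following theorem shows that they do, and more. The purpose
of this note is to give it a short proof.

\begin{theorem}[Antunovi\'c, Peres and Vermesi \cite{APV}]\label{thm:main}
Let $d\ge2$ and $0<\gamma<1/d$. There is a deterministic $\gamma$-H\"older
function $f\colon[0,1]\to\R^d$ such that, almost surely,
$\{B_t-f(t):0\le t\le1\}$ contains a nonempty open set.
\end{theorem}

The proof in \cite{APV} codes a Cantor set of times by a tree of overlapping
cubes, ordered as in the Hilbert curve. The resulting map is interpolated
across the gaps of the Cantor set, and its H\"older continuity is checked case
by case. Erraoui and Hakiki \cite{EH} later obtained a more general result by
taking for $f$ a path of an independent fractional Brownian motion. Their
argument rests on the existence of a continuous occupation density, in the
manner of Pitt and Kahane.

Our drift is the explicit series \eqref{eq:f}. The proof consists of one
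estimate of a geometric sum and one induction on nested intervals, and it is
the same in every dimension. It needs no coding of times, covering by cubes,
interpolation or occupation densities. The only outside fact it uses is the
H\"older continuity of Brownian paths. The same drift is also reverse H\"older
continuous (Remark~\ref{rem:reverse}), a property for which a second
construction is given in \cite{APV}.

Several of the ideas have earlier sources. From \cite{APV} we take the
reduction to a deterministic statement, in which spare room at each scale
absorbs the Brownian increments. Distributing the frequencies $b^k$ among the
coordinates in turn is the device behind Schoenberg's space-filling curve
\cite{Sch}. That lacunary series can fill open sets in the plane was discovered
by Salem and Zygmund \cite{SZ}. Their result was extended by Kahane, Weiss and
Weiss \cite{KWW}, and Belov \cite{Belov} showed that a power series can fill an
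open set on the unit circle with any H\"older exponent below $1/2$; see also
\cite{Bar}. Using later terms to correct earlier errors on shrinking intervals
is a classical technique for such series. What we add is the observation that,
if one coordinate is corrected at each step, this technique reaches every
exponent below $1/d$ in a few lines and tolerates the perturbation by $B$.

\section{Weierstrass curves}

\subsection{Construction}
Fix $0<\gamma<1/d$ and put $\lambda=b^{-\gamma}$, where $b>1$ is so large that
\begin{equation}\label{eq:b}
b\lambda^d=b^{1-\gamma d}\ge 8\pi .
\end{equation}
Let $e_0,\dots,e_{d-1}$ be the standard basis of $\R^d$, continued
periodically by $e_{k+d}=e_k$. Define
\begin{equation}\label{eq:f}
f(t)=\sum_{k=0}^{\infty}\lambda^k\cos(2\pi b^kt)\,e_k ,
\end{equation}
and let $f_n$ be the sum of the terms with $k<n$.

\subsection{Main idea}
Informally, the term with index $n$ can cancel any error of size at most
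$\lambda^n$ in the direction $e_n$, at some moment during its period. If we
keep only an interval $b$ times shorter around that moment, the error left in
this direction is of order $\lambda^n/b$. The next term in the same direction
has amplitude $\lambda^{n+d}$, which by \eqref{eq:b} is enough to cancel it
again.

\subsection{H\"older continuity}
Since $b\lambda\ge2$, for $n\ge0$ and $|t-s|\le b^{-n}$ we have
\begin{equation}\label{eq:osc}
|f_n(t)-f_n(s)|\le 2\pi b^{-n}\sum_{k<n}(b\lambda)^k
\le\frac{4\pi}{b}\,\lambda^{n-1}\le\frac12\,\lambda^{n+d-1}.
\end{equation}
Given distinct $s,t\in[0,1]$, choose $n$ with $b^{-n-1}<|t-s|\le b^{-n}$. By
\eqref{eq:osc} and the bound $|f-f_n|\le\lambda^n/(1-\lambda)$, we get
$|f(t)-f(s)|\le C\lambda^{n+1}\le C|t-s|^\gamma$, with $C$ depending only on
$\lambda$. So $f$ is $\gamma$-H\"older.

\section{Proof of Theorem \ref{thm:main}}

Pick $\beta$ with $\gamma<\beta<1/2$. Almost surely, $B$ is $\beta$-H\"older
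on $[0,1]$ (see Corollary~1.20 in \cite{MP}), so its increments over times at
most $b^{-n}$ are $O(b^{-\beta n})=o(\lambda^n)$. Hence the next theorem
applies to $h=B$ with some random $N$, and this proves Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:det}
Let $h\colon[0,1]\to\R^d$ be continuous and let $N\ge0$ be an integer such that
\begin{equation}\label{eq:h}
|h(t)-h(s)|\le\tfrac14\lambda^{n+d-1}
\qquad\text{whenever } n\ge N \text{ and } |t-s|\le b^{-n}.
\end{equation}
Then $h-f$ maps each closed interval $I\subset[0,1]$ of length $b^{-N}$ onto a
set containing a ball of radius $\frac14\lambda^{N+d-1}$.
\end{theorem}

\begin{proof}
Fix $t_0\in I$, take any $x$ within distance $\frac14\lambda^{N+d-1}$ of
$h(t_0)-f_N(t_0)$, and set $g_n=h-f_n-x$. By \eqref{eq:osc} and \eqref{eq:h},
\begin{equation}\label{eq:g}
|g_n(t)-g_n(s)|\le\tfrac34\lambda^{n+d-1}
\qquad\text{whenever } n\ge N \text{ and } |t-s|\le b^{-n}.
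\end{equation}
We construct closed intervals $I=I_N\supset I_{N+1}\supset\cdots$, with $I_n$
of length $b^{-n}$, such that
\begin{equation}\label{eq:ind}
|g_n\cdot e_k|\le\lambda^k \quad\text{on } I_n,
\qquad k=n,\dots,n+d-1.
\end{equation}
This holds for $n=N$, because \eqref{eq:g} and the choice of $x$ give
$|g_N|\le\lambda^{N+d-1}$ on $I$.

Suppose that $I_n$ has been found. It is a full period of $\cos(2\pi b^nt)$,
and $|g_n\cdot e_n|\le\lambda^n$ on it. Therefore
\[
g_{n+1}(t)\cdot e_n=g_n(t)\cdot e_n-\lambda^n\cos(2\pi b^nt)
\]
is $\le0$ at a point of $I_n$ where the cosine is $1$, and $\ge0$ at a point
where it is $-1$. So it has a zero in $I_n$. Let $I_{n+1}\subset I_n$ be a
closed interval of length $b^{-n-1}$ containing this zero. By \eqref{eq:g},
$|g_{n+1}\cdot e_n|\le\lambda^{n+d}$ on $I_{n+1}$. As $e_n=e_{n+d}$, this is
the required bound for $k=n+d$. The bounds for $n<k<n+d$ are inherited from
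$I_n$, since $g_{n+1}\cdot e_k=g_n\cdot e_k$ for these $k$.

At the point $t$ common to all the $I_n$, \eqref{eq:ind} gives $g_n(t)\to0$.
That is, $h(t)-f(t)=x$.
\end{proof}

The following remarks are not needed for Theorem~\ref{thm:main}.

\begin{remark}\label{rem:reverse}
An interval $J\subset[0,1]$ with $b^{-N}<|J|\le b^{-N+1}$ contains a closed
interval of length $b^{-N}$. Thus, almost surely, for all sufficiently short
intervals $J$ the set $(B-f)(J)$ contains a ball of radius
$\frac14\lambda^d|J|^\gamma$. Taking $h=0$ gives the same conclusion for
$f(J)$, with no restriction on $|J|$. In particular, $f$ is reverse
$\gamma$-H\"older continuous in the sense of \cite[Section~4]{APV}.
\end{remark}

\begin{remark}
It is noted in \cite{APV} that in the plane one drift can serve for all
$\gamma<1/2$. An explicit drift that serves for all $\gamma<1/d$, in any
dimension $d\ge2$, is
\[
F(t)=\sum_{k=0}^\infty a_k\cos(2\pi\,k!\,t)\,e_k,
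\qquad a_k=4^k(k!)^{-1/d}.
\]
It is $\gamma$-H\"older for each $\gamma\in(0,1/d)$, because
$|\cos u-\cos v|\le2|u-v|^\gamma$ and $\sum_k a_k(k!)^\gamma<\infty$. On an
interval of length $1/n!$, the sum of the terms with $k<n$ varies by at most
\[
\frac{2\pi}{n!}\sum_{k<n}a_k\,k!\;\sim\;\frac{2\pi a_{n-1}}{n}
\;\sim\;\frac{2\pi}{4^d}\,a_{n+d-1},
\]
and $2\pi/4^d<1/2$. By L\'evy's modulus of continuity (Theorem~1.14 in
\cite{MP}), almost surely $B$ varies on such intervals by
$O\big(\sqrt{\log(n!)/n!}\,\big)=o(a_{n+d-1})$. So \eqref{eq:osc} and
\eqref{eq:h} hold for large $n$, with $a_k$ and $k!$ in place of $\lambda^k$
and $b^k$. Since $a_k$ eventually decreases to $0$, the proof of
Theorem~\ref{thm:det} applies unchanged for large $N$.
\end{remark}

\begin{remark}
By Theorem~\ref{thm:LG}, no exponent $\gamma>1/d$ is possible in
Theorem~\ref{thm:main}, and neither is $\gamma=1/2$ when $d=2$. For $d\ge3$,
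a separate result of \cite{APV} shows that the standard Hilbert curve, which
is $1/d$-H\"older, is non-polar. Our argument does not address this endpoint,
since \eqref{eq:b} requires $\gamma<1/d$.
\end{remark}

\end{document}
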